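\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\be}{\mathbf e}
\newcommand{\bn}{\mathbf n}
\newcommand{\bE}{\mathbf E}
\newcommand{\bff}{\mathbf f}
\newcommand{\sA}{\mathsf A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\der}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

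\begin{document}

\title[Uniqueness and non-uniqueness for the Euler--Poisson system]
{Global uniqueness and non-uniqueness of subsonic solutions for the steady full Euler--Poisson system in two dimensional nozzles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the steady full Euler--Poisson system in a flat two dimensional nozzle with prescribed exit pressure. If the data are close to those of a one dimensional subsonic flow, then there is exactly one subsonic solution without stagnation points and without inflow at the exit. Competing solutions are not assumed to be close to the one dimensional flow, nor to obey any uniform bound. The perturbations of the incoming entropy and Bernoulli function need only be small in $L^\infty$, so large vorticity and infinitely many contact discontinuities are allowed. We also prove that the restriction on the data cannot be removed: there are smooth data, with constant doping profile and constant exit pressure, which admit two smooth subsonic solutions of arbitrarily small Mach number. The uniqueness follows from Jacobian identities for the flow angle and the pressure. The non-uniqueness comes from a resonance in finely layered flows.
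\end{abstract}

\maketitle

\section{Introduction}

Steady motions of an electron gas against a fixed background of ions, as in the hydrodynamic model of semiconductors, are governed by the Euler--Poisson system
\begin{equation}\label{EP}
\begin{cases}
\Div(\rho\bu)=0,\\
\Div(\rho\bu\otimes\bu)+\nabla p=\rho\nabla\Phi,\\
\Div(\rho B\bu)=\rho\bu\cdot\nabla\Phi,\\
\Delta\Phi=\rho-b .
\end{cases}
\end{equation}
Here $\rho$, $\bu=(u,v)$, $p$ and $\Phi$ are the density, velocity, pressure and electric potential, and $b$ is the doping profile. The gas is polytropic. Its entropy $S$, sound speed $c$, enthalpy $i$ and Bernoulli function $B$ are given by
\[
p=\mathfrak p\,e^{S/c_v}\rho^\gamma,\qquad c^2=\frac{\gamma p}{\rho},\qquad i=\frac{c^2}{\gamma-1},\qquad B=\frac{q^2}2+i,\qquad q=|\bu|,
\]
with constants $\gamma>1$ and $\mathfrak p,c_v>0$. We write $M=q/c$ for the Mach number and set $K=B-\Phi$. For subsonic flows, that is for $M<1$, the system couples an elliptic part with transport equations for $S$ and $K$.

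Subsonic potential flows with small current were constructed by Degond and Markowich \cite{DM}, and one dimensional flows were analyzed by Luo and Xin \cite{LX}. Bae, Duan and Xie \cite{BDX16} found a cancellation in the linearized system, which gives the structural stability of any one dimensional subsonic flow among potential flows. In \cite{BDX14} they treated the full system \eqref{EP} in a two dimensional nozzle with prescribed exit pressure. They proved existence when the incoming $S$ and $B$ are $C^{1,\alpha}$-close to constants. They proved uniqueness among solutions near the one dimensional flow when, in addition, $\alpha>\frac12$ and the incoming $S$ and $K$ are $W^{2,\mu}$-close to constants for some $\mu>2$. Perturbative results in other geometries are due to Bae and Weng \cite{BW}, Weng \cite{W}, and Xing and Zhang \cite{XZ}. For the Euler system without electric field, subsonic flows with contact discontinuities are studied, for instance, in \cite{CHWX,WZ}.

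The work closest to ours is the recent paper \cite{BDX26} of Bae, Duan and Xie. For data near those of a one dimensional flow, they prove uniqueness among all subsonic solutions, in dimensions two and three. Their flows are isentropic and irrotational, and the mass flux at the entrance is prescribed in place of the exit pressure. They ask whether global uniqueness holds under the pressure condition or whether several subsonic solutions can occur \cite[Remark 1]{BDX26}. They also leave open the case of nonzero vorticity \cite[Remark 3]{BDX26}.

We answer these questions for the full system in two dimensions. Theorem \ref{thm1} gives existence, stability and global uniqueness for the problem of \cite{BDX14}, with $S$ and $B$ merely bounded and measurable at the entrance. Theorem \ref{thm2} shows that global uniqueness for arbitrary data is false.

We use the first order system for the flow angle $\theta$ and the pressure, which contains no derivatives of $S$ or $K$. This system and its Lagrangian form are standard in gas dynamics; see \cite{CCF}. The main step is to show that every subsonic solution is close to the one dimensional flow. Integrating Jacobians over level sets, as in the theory of quasiregular mappings, we first bound the speed from below. We then combine the Jacobian of $(v,\rho u)$, computed with $S$ and $K$ frozen, with the Poisson equation. The cancellation of \cite{BDX16} turns the sum into a sum of squares, and the pressure condition makes the contribution of the exit an exact differential up to a small error. The flow angle has been used to prove rigidity of incompressible flows by Hamel and Nadirashvili \cite{HN} and by Gui, Xie and Xu \cite{GXX}. For Theorem \ref{thm2} we let the entrance data oscillate rapidly. The limit is a version with electric field of the compound nozzle flow model of \cite{BHH}. In this limit the mean density can be a decreasing function of $\Phi$, which is impossible for a single subsonic stream.

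Section \ref{s2} contains the statements. In Section \ref{s3} we reformulate the problem and reduce Theorem \ref{thm1} to two propositions, which are proved in Sections \ref{s4} and \ref{s5}. Theorem \ref{thm2} is proved in Section \ref{s6}.

\section{The Problem and Main Results}\label{s2}

Let $\N=(0,L)\times(0,1)$, with coordinates $(x,y)$. Its entrance, exit and walls are
\[
\Gamma_0=\{0\}\times[0,1],\qquad \Gamma_L=\{L\}\times[0,1],\qquad \Gamma_w=[0,L]\times\{0,1\}.
\]
A \emph{background solution} is a classical solution $(\bar\rho,(\bar u,0),\bar p,\bar\Phi)(x)$ of \eqref{EP} on $[0,L]$, for a continuous profile $\bar b(x)>0$, such that $\bar\rho,\bar p>0$, $0<\bar u<\bar c$ and $\bar\Phi(0)=0$. It satisfies $\bar\rho\bar u=J_0$, $S=S_0$ and $K=K_0$ for constants $J_0,S_0,K_0$.

\begin{problem}\label{prob}
Given $(b,S_{en},B_{en},\Phi_{bd},p_{ex})$, solve \eqref{EP} in $\N$ with
\begin{equation}\label{BC}
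\begin{aligned}
&S=S_{en},\ \ B=B_{en}\ \text{ on }\Gamma_0,\qquad v=0\ \text{ on }\Gamma_0\cup\Gamma_w,\qquad p=p_{ex}\ \text{ on }\Gamma_L,\\
&\Phi=\Phi_{bd}\ \text{ on }\Gamma_0\cup\Gamma_L,\qquad \Phi_y=0\ \text{ on }\Gamma_w .
\end{aligned}
\end{equation}
\end{problem}

Fix $s\in(1,2)$ and let $r=\frac{2s}{2-s}>2$. We always assume that $\der_y\Phi_{bd}=0$ at the four corners, and we measure the data by
\begin{equation}\label{sigma}
\begin{aligned}
\sigma={}&\|b-\bar b\|_{L^r(\N)}+\|(S_{en},B_{en})-(S_0,K_0)\|_{L^\infty(\Gamma_0)}\\
&+\|\Phi_{bd}-\bar\Phi\|_{W^{2-1/r,r}(\Gamma_0\cup\Gamma_L)}+\|p_{ex}-\bar p\|_{W^{2-1/s,s}(\Gamma_L)} .
\end{aligned}
\end{equation}

\begin{definition}\label{adm}
Let $\rho,\bu,p\in L^\infty(\N)$ and $\Phi\in H^1(\N)$ solve \eqref{EP} in the sense of distributions. We call the solution \emph{admissible} if
\begin{itemize}
\item[(i)] $\rho$, $p$ and $q$ have positive essential infima;
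\item[(ii)] $\bu=q(\cos\theta,\sin\theta)$, where $\theta,p\in C(\ol\N)\cap H^1_{loc}(\N)$, $\theta=0$ on $\Gamma_0\cup\Gamma_w$, and $\cos\theta>0$ on $\Gamma_L$;
\item[(iii)] either $\operatorname{ess\,sup}M<1$, or else $M\le1$ and $\theta,p\in H^1(\N)$.
\end{itemize}
\end{definition}

The boundary value problem for $\Phi$ is understood in the usual weak sense. Reflection across the walls then gives $\Phi\in W^{2,r}(\N)\subset C^1(\ol\N)$. The entrance values of $S$ and $B$ are taken along almost every streamline; see Lemma \ref{stream}.

The bounds in Definition \ref{adm} may depend on the solution. In particular, a classical solution of Problem \ref{prob} with $\rho,\bu,p,\nabla\Phi\in C(\ol\N)\cap C^1(\N)$ is admissible as soon as $\rho,p>0$ and $0<q<c$ in $\ol\N$, and $u>0$ on $\Gamma_0\cup\Gamma_L$. Some condition on the direction of the flow is necessary, because Problem \ref{prob} is invariant under $\bu\mapsto-\bu$.

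\begin{theorem}\label{thm1}
For every background solution and every $s\in(1,2)$ there are $\sigma_*>0$ and $C$ such that the following hold if $\sigma\le\sigma_*$.
\begin{itemize}
\item[(a)] (Existence) Problem \ref{prob} has an admissible solution with
\begin{equation}\label{main}
\|(\theta,p-\bar p)\|_{W^{1,r}(\N)}+\|\Phi-\bar\Phi\|_{W^{2,r}(\N)}+\|(\rho-\bar\rho,u-\bar u,v)\|_{L^\infty(\N)}\le C\sigma .
\end{equation}
\item[(b)] (Global uniqueness) Problem \ref{prob} has no other admissible solution.
\item[(c)] (Regularity) If $S_{en},B_{en}\in C^{1,\alpha}$ and $b\in C^\alpha$ for some $\alpha\in(0,1)$, with norms of any size, then $\rho,\bu,p,\nabla\Phi\in C(\ol\N)\cap C^1(\N)$.
\end{itemize}
\end{theorem}

\begin{remark}
Let $\alpha\in(0,1)$ and $1<s<\frac2{2-\alpha}$. Then the weighted H\"older norms of the data in \cite[Theorem 1(a)]{BDX14} dominate $\sigma$. Indeed, they bound $|p_{ex}'|$ by $d^{\alpha-1}$ and its local $C^\alpha$ seminorm by $d^{-1}$, where $d$ is the distance to the corners. The $W^{1-1/s,s}$ norm of $p_{ex}'$ is therefore controlled by $\int d^{1-(2-\alpha)s}dy<\infty$. The same applies to $\der_y^2\Phi_{bd}$. Hence, for small data, the solution of \cite{BDX14} is globally unique, and neither of the additional hypotheses of \cite[Theorem 1(b)]{BDX14} is needed.
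\end{remark}

\begin{theorem}[Non-uniqueness]\label{thm2}
Fix $L>0$, $b_0>0$ and $S_0$. Consider the uniform background solutions with $\bar\rho=\bar b=b_0$, $\bar\Phi=0$, entropy $S_0$ and constant speed $\bar u$. There is $C$ such that, for every sufficiently small $\bar u>0$, one can find smooth data with these properties:
\begin{itemize}
\item[(a)] $b$ and $p_{ex}$ are positive constants, $\Phi_{bd}$ is constant on each of $\Gamma_0$ and $\Gamma_L$, and $\sigma\le C\bar u$;
\item[(b)] Problem \ref{prob} has two distinct admissible solutions in $C^\infty(\ol\N)$, both with $u>0$ and $M\le C\bar u<1$ in $\ol\N$.
\end{itemize}
\end{theorem}

\begin{remark}
The flows in Theorem \ref{thm2} have non-constant entropy. We do not know whether uniqueness can fail for large isentropic data. Flows with stagnation points and three dimensional flows are not treated here.
\end{remark}

\section{Reformulation of the Problem}\label{s3}

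We write $\nabla^\perp=(\der_y,-\der_x)$ and $\{f,g\}=\nabla f\cdot\nabla^\perp g$. Derivatives along $\be=(\cos\theta,\sin\theta)$ and $\bn=(-\sin\theta,\cos\theta)$ are denoted by $\der_\be$ and $\der_\bn$. Integrals and norms are over $\N$ unless stated otherwise.

We regard $\rho,c,i$ as functions of $(p,S)$. We regard $q=\sqrt{2(K+\Phi-i)}$, $M$ and $j=\rho q$ as functions of $(p,\Phi,S,K)$. For fixed $S$ and $K$,
\begin{equation}\label{thermo}
d\rho=\frac{dp}{c^2},\qquad q\,dq=d\Phi-\frac{dp}\rho,\qquad q\,dj=\rho\,d\Phi-(1-M^2)\,dp .
\end{equation}
Put $K_{en}=B_{en}-\Phi_{bd}|_{\Gamma_0}$. Let $\Phi_*$ solve $\Delta\Phi_*=\bar b-b$, with $\Phi_*=\Phi_{bd}-\bar\Phi$ on $\Gamma_0\cup\Gamma_L$ and $\der_y\Phi_*=0$ on $\Gamma_w$. By elliptic regularity and the trace and Sobolev theorems, $p_{ex}-\bar p(L)$ has an extension $P$ to $\N$ such that
\begin{equation}\label{ext}
\|P\|_{W^{2,s}}+\|P\|_{W^{1,r}}+\|\Phi_*\|_{W^{2,r}}\le C\sigma .
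\end{equation}

\subsection{The system for the flow angle and the pressure}

\begin{lemma}\label{stream}
Given an admissible solution, let $\psi$ be a Lipschitz function with $\nabla^\perp\psi=\rho\bu$. Each nonempty level set of $\psi$ is a $C^1$ arc from $\Gamma_0$ to $\Gamma_L$, called a streamline. The functions $S$ and $K$ are constant on almost every streamline, and
\begin{equation}\label{E}
\nabla^\perp\theta=\sA\nabla p-\frac{\nabla\Phi}{q^2},\qquad \sA=\frac{I-M^2\,\be\otimes\be}{\rho q^2}.
\end{equation}
\end{lemma}

\begin{proof}
Near any point of $\ol\N$ we may rotate the axes so that $\cos\theta$ has a positive lower bound. No rotation is needed at boundary points. Then $(x,\psi)$ are local bi-Lipschitz coordinates, in which
\begin{equation}\label{mises}
\der_xy=\tan\theta,\qquad \der_\psi y=\frac1{j\cos\theta}.
\end{equation}
So the level sets are compact $C^1$ curves oriented by $\be$. Each wall is such a curve, since $\theta$ is continuous and vanishes there. No component is closed: along a simple closed $C^1$ curve the tangent turns by $\pm2\pi$, whereas $\theta$ is single valued. By Definition \ref{adm}(ii), each component starts on $\Gamma_0$ and ends on $\Gamma_L$. As $\psi$ increases strictly along $\Gamma_0$, each level set has one component.

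For bounded $f$, the equation $\Div(\rho f\bu)=g\in L^1_{loc}$ becomes $\der_xf=g/(\rho u)$ in these coordinates, that is, $j\der_\be f=g$. Hence on almost every streamline $K$ is constant and $\bu$ is locally absolutely continuous, with $j\der_\be\bu=\rho\nabla\Phi-\nabla p$. The tangential component of this equation and $\der_\be K=0$ give $\der_\be i=\der_\be p/\rho$, so $S$ is constant. The normal component and the compatibility condition for \eqref{mises} give
\begin{equation}\label{E2}
\rho q^2\der_\be\theta=\rho\,\der_\bn\Phi-\der_\bn p,\qquad \der_\bn\theta=-\der_\be\ln j .
\end{equation}
Since $\nabla^\perp\theta=\be\,\der_\bn\theta-\bn\,\der_\be\theta$, \eqref{thermo} shows that \eqref{E2} is equivalent to \eqref{E}.
\end{proof}

\begin{lemma}\label{null}
\begin{itemize}
\item[(a)] If $f,g\in C(\ol\N)\cap H^1(\N)$ and $fg=0$ on $\der\N$, then $\int\{f,g\}=0$.
\item[(b)] Every admissible solution of Problem \ref{prob} has $\theta,p\in H^1(\N)$.
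\end{itemize}
\end{lemma}

\begin{proof}
Suppose only that $f,g\in C(\ol\N)\cap H^1_{loc}$ and $fg=0$ on $\der\N$. Put $f_\eps=(|f|-\eps)_+\operatorname{sgn}f$, and define $g_\eps$ likewise. The field $f_\eps\nabla^\perp g_\eps$ has compact support in $\N$, and its divergence is $\{f_\eps,g_\eps\}$. Thus
\begin{equation}\label{trunc}
\int_{\{|f|>\eps,\ |g|>\eps\}}\{f,g\}=0 .
\end{equation}
Letting $\eps\to0$ proves (a).

For (b) we may assume $\operatorname{ess\,sup}M<1$. Take $f=p-\bar p-P$ and $g=\theta$. By \eqref{E}, $\{f,g\}\ge C^{-1}|\nabla f|^2-C(1+|\nabla P|^2)$, with $C$ depending on the solution. So \eqref{trunc} gives $\nabla f\in L^2(\{fg\ne0\})$. Almost everywhere on $\{f=0\}$ we have $\nabla f=0$. Almost everywhere on $\{g=0\}$ we have $\nabla\theta=0$, so $\nabla p$ is bounded there. Hence $p\in H^1$, and $\theta\in H^1$ by \eqref{E}.
\end{proof}

Let $\bar A(x)=(\bar\rho\bar u^2)^{-1}\operatorname{diag}(1-\bar M^2,1)$ be the background value of $\sA$.

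\begin{lemma}\label{lin}
Let $A$ be symmetric and measurable with $\lambda I\le A\le\lambda^{-1}I$, where $\lambda>0$. For $\bff\in L^2$ and $g\in H^1$, the problem
\[
\nabla^\perp\vartheta=A\nabla\varpi+\bff\ \text{ in }\N,\qquad \vartheta=0\ \text{ on }\Gamma_0\cup\Gamma_w,\qquad \varpi=g\ \text{ on }\Gamma_L
\]
has a unique solution in $(H^1)^2$. It satisfies
\[
\|(\vartheta,\varpi)\|_{W^{1,\mu}}\le C(\|\bff\|_{L^\mu}+\|g\|_{W^{1,\mu}})
\]
in each of the following cases, with $C$ uniform in $A$:
\begin{itemize}
\item[(i)] $|\mu-2|$ is small, depending on $\lambda$ and $L$;
\item[(ii)] $\mu\in(1,\infty)$, and $\|A-\bar A\|_{L^\infty}$ is small, depending on $\mu$ and $\bar A$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\Gamma_0\cup\Gamma_w$ is connected, $\vartheta$ exists if and only if $\int(A\nabla\varpi+\bff)\cdot\nabla\eta=0$ for all $\eta\in H^1$ vanishing on $\Gamma_L$. The Lax--Milgram theorem gives unique solvability. Reflect $\varpi-g$ evenly across $\Gamma_0\cup\Gamma_w$ and oddly across $\Gamma_L$. This yields a divergence form equation on a torus. Case (i) is Meyers' estimate \cite{Mey}. The diagonal matrix $\bar A$ extends continuously to the torus. By Calder\'on--Zygmund theory, $\Div(\bar A\nabla\,\cdot\,)$ is an isomorphism between the mean-zero subspaces of $W^{1,\mu}$ and $W^{-1,\mu}$. Case (ii) follows by a Neumann series.
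\end{proof}

\subsection{A fixed point problem and proof of Theorem \ref{thm1}}\label{s32}

We label each streamline by its height $a\in[0,1]$ at the entrance. In this subsection $\theta$ and $p$ are functions of $(x,a)\in\ol\N$, while $\Phi$ remains a function of $(x,y)$. Fix $\beta\in(0,1-\frac2r)$ and set
\begin{align*}
\cX&=\{U=(\theta,p,\Phi)\in C^\beta(\ol\N)^2\times C^{1,\beta}(\ol\N):\ \Phi_y=0\text{ on }\Gamma_w\},\\
\cW&=\cX\cap\big((W^{1,r})^2\times W^{2,r}\big).
\end{align*}
The embedding $\cW\subset\cX$ is compact. We extend $\Phi$ to $y\in\R$ by even reflections. Given $U\in\cX$, define
\[
Y(x,a)=a+\int_0^x\tan\theta(x',a)\,dx',\qquad \phi=\Phi(x,Y),\qquad \bE=(\nabla\Phi)(x,Y),
\]
and evaluate $\rho,q,M,j,\sA$ at $(\theta,p,\phi,S_{en}(a),K_{en}(a))$. We consider only those $U$ for which $\frac\pi2-|\theta|$, $p$, $q^2$ and $1-M$ have positive lower bounds. Put
\[
\Lambda(x,a)=\frac{(j\cos\theta)(0,a)}{(j\cos\theta)(x,a)},\qquad
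G=\begin{pmatrix}1&0\\ \tan\theta&\Lambda\end{pmatrix},\qquad A=\Lambda G^{-1}\sA G^{-T}.
\]
The function $Y$ need not be monotone in $a$. We therefore also define $Y^\flat$ and $\rho^\flat$ by
\[
Y^\flat(x,a)=\frac{\int_0^a\Lambda(x,a')\,da'}{\int_0^1\Lambda(x,a')\,da'},\qquad \rho^\flat(x,Y^\flat(x,a))=\rho(x,a).
\]
Let $T(U)=(\hat\theta,\hat p,\hat\Phi)$ be the solution of
\begin{equation}\label{T}
\begin{cases}
\nabla^\perp\hat\theta=A\nabla\hat p-q^{-2}\Lambda G^{-1}\bE,\qquad \Delta\hat\Phi=\rho^\flat-b,\\
\hat\theta=0\ \text{ on }\Gamma_0\cup\Gamma_w,\qquad \hat p=p_{ex}(Y^\flat)\ \text{ on }\Gamma_L,
\end{cases}
\end{equation}
where $\hat\Phi$ satisfies the conditions for $\Phi$ in \eqref{BC}. Note that $\bar p+P(x,Y^\flat(L,a))$ is a $W^{1,r}$ extension of the exit datum.

\begin{lemma}\label{fixed}
\begin{itemize}
\item[(a)] If $T(U)=U$, then $X=(x,Y)$ is a bi-Lipschitz map of $\ol\N$ onto itself, with $DX=G$ and $Y=Y^\flat$. Through $X$, the fixed points correspond one-to-one to the admissible solutions of Problem \ref{prob} with $\theta,p\in C^\beta(\ol\N)$, $|\theta|<\frac\pi2$ and $\operatorname{ess\,sup}M<1$.
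\item[(b)] Let $\cB\subset\cX$ be a closed ball on which the above lower bounds, and the estimate of Lemma \ref{lin} with $\mu=r$, hold uniformly. Then $T(\cB)$ is bounded in $\cW$, and $T:\cB\to\cX$ is continuous and compact.
\end{itemize}
\end{lemma}

\begin{proof}
(a) At a fixed point, multiply the first equation of \eqref{T} by $G/\Lambda$. The result is \eqref{E}, with $G^{-T}\nabla$ in place of $\nabla$ and $\bE$ in place of $\nabla\Phi$. Since $\be\cdot\bE=\phi_x\cos\theta$, its $\be$-component reads
\[
\frac{\theta_a}{\Lambda\cos\theta}-\theta_x\sin\theta=-\cos\theta\ \der_x\ln j .
\]
This says that $\der_a\tan\theta=\der_x\Lambda$. As $\Lambda(0,a)=1$, we get $Y_a=\Lambda$. Also $Y(x,0)=0$ and $Y(x,1)=1$, which proves the assertions on $X$.

Now transfer the fluid variables by $X$. They satisfy \eqref{E}, the Poisson equation and \eqref{BC}. The function $\psi$ defined by $\psi\circ X=\int_0^aj(0,a')\,da'$ satisfies $\nabla^\perp\psi=\rho\bu$, and $S,K$ are functions of $\psi$. This gives the first and third equations of \eqref{EP}. By \eqref{thermo} and \eqref{E2}, $j\der_\be\bu=\rho\nabla\Phi-\nabla p$, which is the second equation. Conversely, if $|\theta|<\frac\pi2$, the coordinates \eqref{mises} are global, and pulling back \eqref{E} gives $T(U)=U$.

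(b) Boundedness follows from Lemma \ref{lin} and the $W^{2,r}$ estimate for the Laplacian. If $U_k\to U$, the coefficients of the first equation of \eqref{T} and the exit data converge uniformly. Moreover $\rho^\flat_k\rightharpoonup\rho^\flat$, because $\int\rho^\flat\eta=\int\rho\,Y^\flat_a\,\eta(x,Y^\flat)$ for continuous $\eta$. So every limit point of $T(U_k)$ solves the problem defining $T(U)$.
\end{proof}

Let $\bar U=(0,\bar p,\bar\Phi)$. Theorem \ref{thm1} follows from the next two propositions.

\begin{proposition}\label{global}
Consider a sequence of data with $\sigma_k\to0$, and any corresponding admissible solutions of Problem \ref{prob}. Then $(\theta_k,p_k,\Phi_k)\to\bar U$ uniformly in $\ol\N$.
\end{proposition}

\begin{proposition}\label{local}
There are $\delta_*>0$ and $C$ such that, for all sufficiently small $\sigma$, the map $T$ has exactly one fixed point with $\|U-\bar U\|_\cX\le\delta_*$. It satisfies $\|U-\bar U\|_\cW\le C\sigma$.
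\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm1}]
Part (a) follows from Proposition \ref{local} and Lemma \ref{fixed}, because $X$ is uniformly bi-Lipschitz and preserves $x$.

If (b) fails for every $\sigma_*$, there are data with $\sigma_k\to0$ and admissible solutions different from those in (a). By Lemma \ref{stream} and Proposition \ref{global}, $\sA_k\to\bar A$ in $L^\infty$. Lemmas \ref{null}(b) and \ref{lin}, applied to \eqref{E}, show that $(\theta_k,p_k)$ is bounded in $W^{1,r}$. Also $\Phi_k$ is bounded in $W^{2,r}$. The corresponding fixed points are bounded in $\cW$ and tend to $\bar U$ uniformly, hence in $\cX$. This contradicts Proposition \ref{local}.

Under the hypotheses of (c), $S$ and $K$ are Lipschitz. So $\rho$, $\bu$ and $\sA$ are H\"older continuous in $\ol\N$. Then $\psi$, $S$ and $K$ are $C^1$. The interior Schauder estimates \cite{GT} for $\Div(\sA\nabla p-q^{-2}\nabla\Phi)=0$ and for the Poisson equation give $p,\theta,\nabla\Phi\in C^1(\N)$.
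\end{proof}

\section{Proof of Proposition \ref{global}}\label{s4}

We use Stampacchia's estimate in the following form.

\begin{lemma}\label{stamp}
Let $g\in H^1$ satisfy $g\le0$ on $\Gamma_0$ or on $\Gamma_L$, and let $h\in L^r$. If $\int_{\{g>t\}}|\nabla g|^2\le\int_{\{g>t\}}h^2$ for all $t\ge0$, then $g\le C\|h\|_{L^r}|\{g>0\}|^{\frac12-\frac1r}$, with $C=C(L,r)$.
\end{lemma}

\begin{proof}
Let $\nu(t)=|\{g>t\}|$. For $t'>t\ge0$, the Sobolev and H\"older inequalities give
\[
(t'-t)\,\nu(t')^{1/2}\le C\int_{\{g>t\}}|\nabla g|\le C\|h\|_{L^r}\,\nu(t)^{1-1/r}.
\]
Since $2-\frac2r>1$, the claim follows by iteration \cite[Lemme 4.1]{St}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{global}]
We omit the index $k$ in Steps 1--4. Constants depend only on the background solution and $s$, and never on the solution under consideration. We assume throughout that $\sigma$ is small.

By Lemma \ref{stream}, $|S-S_0|+|K-K_0|\le C\sigma$. A subscript $\circ$ means that a function of the state is evaluated at $(\theta,p,\Phi,S_0,K_0)$. We set $\varpi=p-\bar p-P$, which vanishes on $\Gamma_L$.

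\smallskip
\emph{Step 1. Bounds for the density and the potential.}
Since $M\le1$, we have $i\le K+\Phi\le\frac{\gamma+1}2i$. The function $\tilde\Phi=\Phi-\Phi_*$ satisfies $\Delta\tilde\Phi=\rho-\bar b$, with $\tilde\Phi=\bar\Phi$ on $\Gamma_0\cup\Gamma_L$ and $\tilde\Phi_y=0$ on $\Gamma_w$. We can thus fix $0<k_-<\min(K_0+\bar\Phi)$ and $k_+>\max(K_0+\bar\Phi)$ such that
\[
\rho<\min\bar b\ \text{ where }K_0+\tilde\Phi<k_-,\qquad \rho>\max\bar b\ \text{ where }K_0+\tilde\Phi>k_+ .
\]
Testing with $(K_0+\tilde\Phi-k_+)_+$ and $(k_--K_0-\tilde\Phi)_+$ gives $k_-\le K_0+\tilde\Phi\le k_+$. Therefore
\begin{equation}\label{bd1}
C^{-1}\le\rho,\,p,\,c\le C,\qquad q\le C,\qquad \|\Phi\|_{W^{2,r}}+\|\nabla\Phi\|_{L^\infty}\le C .
\end{equation}

\emph{Step 2. A lower bound for the speed.}
Let $Q=2(K_0+\Phi-i_\circ)\in H^1\cap C(\ol\N)$. Then $|Q-q^2|\le C_1\sigma$ and $\nabla p=\rho_\circ(\nabla\Phi-\frac12\nabla Q)$. So \eqref{E} and \eqref{bd1} give
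\begin{equation}\label{EQ}
\rho q^2\,\nabla^\perp\theta=-\tfrac12\rho_\circ(I-M^2\be\otimes\be)\nabla Q+O(\sigma+q^2).
\end{equation}
Fix $Q_1>0$ so small that $Q>Q_1$ on $\Gamma_L$ and $M^2\le\frac12$ wherever $q^2\le2Q_1$. For $Q_2\in(2C_1\sigma,Q_1)$ set
\[
g=\ln\frac{Q_1}{\max(Q,Q_2)} .
\]
On $\{Q_2<Q<Q_1\}$ we have $\frac12Q\le q^2\le\frac32Q$ and $\sigma\le CQ$. On $\{Q\le Q_2\}$ we have $\nabla g=0$. Hence \eqref{EQ} yields
\[
\{g,\theta\}\ge C^{-1}|\nabla g|^2-C\quad\text{on }\{g>0\},
\]
with $C$ independent of $Q_2$. By Lemma \ref{null}(a), $\int\{(g-t)_+,\theta\}=0$ for $t\ge0$. Lemma \ref{stamp} now gives $g\le C_2$, with $C_2$ independent of $Q_2$. For small $\sigma$ we may take $Q_2=Q_1e^{-C_2-1}$. Then $\max(Q,Q_2)\ge Q_1e^{-C_2}>Q_2$, and so
\begin{equation}\label{bd2}
Q\ge C^{-1},\qquad q\ge C^{-1}.
\end{equation}

\emph{Step 3. An energy bound which is uniform up to sonic states.}
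Put
\[
D=(1-M^2)(\der_\be p)^2+(\der_\bn p)^2 .
\]
By \eqref{E},
\begin{equation}\label{D}
|\nabla\theta|^2\le C(1+D),\qquad \{p,\theta\}=\frac D{\rho q^2}-\frac{\nabla\Phi\cdot\nabla p}{q^2}.
\end{equation}
Since $D$ does not control $\der_\be p$, we integrate the terms linear in $\der_\be p$ along streamlines.

Consider the set of states $(\theta,p,\Phi,S,K)$ with $\theta\in\R$, $p_-\le p\le C$, $|\Phi|\le C$, $|S-S_0|+|K-K_0|\le C\sigma$ and $q\ge C^{-1}$. The constants $p_->0$ and $C$ are chosen by \eqref{bd1} and \eqref{bd2} so that this set contains the values of the solution. Lowering $p$ to $p_-$ increases $q$, so it does not leave the set. Let $H$ be a smooth matrix function on this set, and put $\mathbf n(H)=\sup(|H|+|H_\theta|+|H_\Phi|)$. We claim that
\begin{equation}\label{weak}
\Big|\int\nabla\Phi\cdot H\nabla p\,\Big|\le C\,\mathbf n(H)\Big(1+\int D\Big)^{1/2}.
\end{equation}
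This is clear for the part containing $\der_\bn p$. For the other part, let
\[
f=\nabla\Phi\cdot\int_{p_-}^p\frac{H\be}{j}(\theta,p',\Phi,S,K)\,dp' .
\]
Then $|f|\le C\mathbf n(H)$. On almost every streamline $S$ and $K$ are constant, $f$ is absolutely continuous, and
\[
\big|j\der_\be f-(\nabla\Phi\cdot H\be)\,\der_\be p\big|\le C\,\mathbf n(H)\,(1+|\nabla\theta|+|\nabla^2\Phi|).
\]
Since $j=|\nabla\psi|$, the coarea formula expresses $\int j\der_\be f$ as the integral, with respect to $\psi$, of the increments of $f$ along the streamlines. It is therefore at most $C\mathbf n(H)$ in modulus. This proves \eqref{weak}.

Lemma \ref{null}(a) gives $\int\{p,\theta\}=\int\{\bar p+P,\theta\}\le C\|\nabla\theta\|_{L^2}$. By \eqref{D} and \eqref{weak} with $H=q^{-2}I$, we obtain $\int D\le C(1+\int D)^{1/2}$. As $\int D$ is finite by Lemma \ref{null}(b),
\begin{equation}\label{bd3}
\int(D+|\nabla\theta|^2)\le C .
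\end{equation}

\emph{Step 4. The transversal derivatives are small.}
We prove that
\begin{equation}\label{key}
\int\big(\theta_y^2+\Phi_y^2+(1-M^2)p_y^2\big)\le C\sigma .
\end{equation}
Let $\der'$ denote differentiation through $\theta,p,\Phi$ only, with $S$ and $K$ frozen. Set
\[
W=\der_x'v\ \der_y'(\rho u)-\der_y'v\ \der_x'(\rho u).
\]
From $v=q\sin\theta$, $\rho u=j\cos\theta$ and \eqref{thermo}, we find
\begin{equation}\label{W1}
W=\frac{\sin\theta\cos\theta}{c^2}\{\Phi,p\}+\rho\{\theta,\Phi\}+(1-M^2\cos^2\theta)\{p,\theta\}.
\end{equation}
On the other hand, \eqref{E2} says that $\der_x'v=\der_y'u$ and $\der_x'(\rho u)+\der_y'(\rho v)=0$. Hence
\[
W=\der_y'\bu\cdot\der_y'(\rho\bu)=\der_y'q\,\der_y'j+\rho q^2\theta_y^2 .
\]
With $\chi=\Phi_y-p_y/\rho$, \eqref{thermo} gives $q\der_y'q=\chi$ and $q\der_y'j=\rho((1-M^2)\chi+M^2\Phi_y)$. Also $p_y\Phi_y=\rho(\Phi_y-\chi)\Phi_y$. The terms containing $\chi\Phi_y$ cancel in the sum
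\begin{equation}\label{W2}
W+\frac{p_y\Phi_y}{c^2}=\rho q^2\theta_y^2+\frac{\rho(1-M^2)}{q^2}\chi^2+\frac\rho{c^2}\Phi_y^2 .
\end{equation}
It remains to bound the integral of the left side by $C\sigma$.

First we replace $(S,K)$ by $(S_0,K_0)$. Let $W_\circ$ be the expression \eqref{W1} with coefficients evaluated at $(S_0,K_0)$. By the chain rule it is a true Jacobian, $W_\circ=\{q_\circ\sin\theta,\,j_\circ\cos\theta\}$. By \eqref{D},
\[
W-W_\circ+(c^{-2}-c_\circ^{-2})\,p_y\Phi_y=O\big(\sigma(D+|\nabla\theta|)\big)+\nabla\Phi\cdot H\nabla p,
\]
where $\mathbf n(H)\le C\sigma$. By \eqref{weak} and \eqref{bd3}, the integral of this expression is $O(\sigma)$.

Next, let $q_1,j_1$ be the values of $q,j$ at $(\bar p(L)+P,\bar\Phi(L)+\Phi_*,S_0,K_0)$. They agree with $q_\circ,j_\circ$ on $\Gamma_L$. By \eqref{ext}, they differ from the constants $\bar u(L),J_0$ by $O(\sigma)$ in $W^{1,r}$. Since $\sin\theta=0$ on $\Gamma_0\cup\Gamma_w$, two applications of Lemma \ref{null}(a) give
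\[
\int W_\circ=\int\{q_\circ\sin\theta,\,j_1\cos\theta\}=\int\{q_1\sin\theta,\,j_1\cos\theta\}=O(\sigma).
\]
The last equality uses $\{\sin\theta,\cos\theta\}=0$ and \eqref{bd3}.

Finally, $p_y/c_\circ^2=\der_y(\rho_\circ-\bar b)$ and $\Phi_y=0$ on $\Gamma_w$. So
\[
\int\frac{p_y\Phi_y}{c_\circ^2}=-\int(\rho_\circ-\bar b)\,\Phi_{yy}=-\int\Delta\tilde\Phi\ \tilde\Phi_{yy}+O(\sigma)\le C\sigma .
\]
Here we used $\int\tilde\Phi_{xx}\tilde\Phi_{yy}\ge0$. To see this, recall that $\tilde\Phi$ is constant on each end, subtract a linear function of $x$, and expand in the functions $\sin(l\pi x/L)\cos(l'\pi y)$. The last three estimates and \eqref{W2} prove \eqref{key}.

\smallskip
\emph{Step 5. Convergence in measure.}
It suffices to argue along subsequences. Choose $C_3$ with $|M^2-M_\circ^2|\le C_3\sigma$, and for the $k$-th solution put $g_k=(1-M_\circ^2-C_3\sigma_k)_+^2$. Then
\[
0\le1-M_k^2-\sqrt{g_k}\le2C_3\sigma_k .
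\]
In particular $|\der g_k|\le C(1-M_k^2)(|\der p_k|+|\der\Phi_k|)$ for $\der=\der_x,\der_y$. By \eqref{bd3} and \eqref{key}, $g_k$ is bounded in $H^1$ and $\der_yg_k\to0$ in $L^2$. So $g_k$ converges, weakly in $H^1$ and almost everywhere, to a function $g_\infty(x)\in H^1(0,L)$. Taking traces gives $g_\infty(L)=(1-\bar M^2(L))^2$. By \eqref{bd1} and \eqref{key}, $\Phi_k$ converges in $C^1$ to a function $\Phi_\infty(x)$. Since $\theta_k=0$ on $\Gamma_w$, \eqref{key} also gives $\theta_k\to0$ in $L^2$.

The relation $c^2(\frac12M^2+\frac1{\gamma-1})=K+\Phi$ expresses $\rho,q,p$ as continuous functions of $(M^2,\Phi,S,K)$. Hence $(\rho_k,q_k,p_k)$ converges boundedly and almost everywhere to a continuous function $(\rho_\infty,q_\infty,p_\infty)(x)$, which equals the background state at $x=L$. Conservation of mass shows that $\rho_\infty q_\infty$ is constant, so it equals $J_0$. Thus both $(\rho_\infty,\Phi_\infty)$ and $(\bar\rho,\bar\Phi)$ satisfy
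\[
\frac{J_0^2}{2\rho^2}+i=K_0+\Phi,\qquad M\le1,\qquad \Phi''=\rho-\bar b,
\]
with entropy $S_0$. The left side of the first equation is strictly increasing in $\rho$ on the range $M\le1$. So $(\Phi_\infty-\bar\Phi)''$ has the sign of $\Phi_\infty-\bar\Phi$, which vanishes at $0$ and $L$. It follows that $\Phi_\infty=\bar\Phi$ and $p_\infty=\bar p$. We conclude that $\Phi_k\to\bar\Phi$ uniformly, and that $\theta_k,\varpi_k\to0$ in measure.

\smallskip
\emph{Step 6. Uniform convergence.}
Let $\eps>0$ be small and $k$ large. On $\{|\varpi_k|\le2\eps\}$ the Mach number is close to $\bar M$. On this set, therefore,
\[
\{\varpi_k,\theta_k\}\ge C^{-1}|\nabla\varpi_k|^2-C(1+|\nabla P_k|^2).
\]
Let $g=\min(\pm\varpi_k-\eps,\eps)$. For $t\ge0$ the gradient of $(g-t)_+$ vanishes outside that set, and $\int\{(g-t)_+,\theta_k\}=0$. Lemma \ref{stamp} gives $g\le C|\{|\varpi_k|>\eps\}|^{\frac12-\frac1r}$. By Step 5 this is less than $\eps$ for large $k$, and then $|\varpi_k|<2\eps$ in $\ol\N$. So $p_k\to\bar p$ uniformly.

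Now $\sA_k$ is uniformly positive definite in all of $\N$. Solving \eqref{E} for $\nabla p_k$ gives
\[
\{\varpi_k,\theta_k\}\ge C^{-1}|\nabla\theta_k|^2-C(1+|\nabla P_k|^2).
\]
Since $\int\{\varpi_k,(\pm\theta_k-\eps-t)_+\}=0$ for $t\ge0$, Lemma \ref{stamp} applies to $\pm\theta_k-\eps$. It shows that $\theta_k\to0$ uniformly.
\end{proof}

\section{Proof of Proposition \ref{local}}\label{s5}

\subsection{The linearized problem}
Since $G^{-T}\nabla\bar p=\nabla\bar p$, the first equation of \eqref{T} can be written as
\begin{equation}\label{TZ}
\nabla^\perp\hat\theta-A\nabla(\hat p-\bar p)=Z:=\Lambda G^{-1}\big(\sA\nabla\bar p-q^{-2}\bE\big).
\end{equation}
Here $Z$ is a smooth function of $(\theta,p,\phi,\bE,\Lambda,S,K)$, uniformly in $x$. At the background state both $Z$ and $\der_\Lambda Z$ vanish. For $V=(\vartheta,\varpi,\Psi)$, let $\ell(V)$ be the derivative of $Z$ at this state with respect to $(\theta,p,\phi,\bE)$, in the direction $(\vartheta,\varpi,\Psi,\nabla\Psi)$. In linear expressions we identify $a$ with $y$.

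Define $\cK V=(\hat\vartheta,\hat\varpi,\hat\Psi)$ by
\[
\nabla^\perp\hat\vartheta-\bar A\nabla\hat\varpi=\ell(V),\qquad \Delta\hat\Psi=\varpi/\bar c^2,
\]
with the homogeneous form of the boundary conditions in \eqref{T}. Let $\cH=(L^2)^2\times H^1$. The operator $\cK$ is bounded from $\cX$ to $\cW$, and from $\cH$ to $(H^1)^2\times H^2$. So it is compact on $\cX$ and on $\cH$. The next lemma is the coercivity found in \cite{BDX16}, written in the present variables.

\begin{lemma}\label{inv}
The operator $I-\cK$ is invertible on $\cX$ and on $\cH$.
\end{lemma}

\begin{proof}
By the Fredholm alternative, it suffices to show that $V=\cK V$ implies $V=0$. By \eqref{thermo} and $\bar p'/(\bar\rho\bar c^2)=-\bar u'/\bar u$, such a $V$ satisfies
\[
\vartheta_y=\der_x\Big(\frac{1-\bar M^2}{\bar\rho\bar u^2}\varpi-\frac\Psi{\bar u^2}\Big),\qquad
-\vartheta_x=\frac{\varpi_y}{\bar\rho\bar u^2}-\frac{\Psi_y}{\bar u^2}+\frac{\bar u'}{\bar u}\vartheta,\qquad \Delta\Psi=\frac\varpi{\bar c^2}.
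\]
By the second equation there is $\varphi$ with $\varphi_x=(\Psi-\varpi/\bar\rho)/\bar u$, $\varphi_y=\bar u\vartheta$ and $\varphi=0$ on $\Gamma_0$. The first equation becomes
\[
(\bar\rho\varphi_x+\bar u\varpi/\bar c^2)_x+(\bar\rho\varphi_y)_y=0,
\]
with zero flux through $\Gamma_L\cup\Gamma_w$. Test this with $\varphi$, test the third equation with $\Psi$, and add. Since $\varpi=\bar\rho(\Psi-\bar u\varphi_x)$, we get
\[
\int\Big(\bar\rho(1-\bar M^2)\varphi_x^2+\bar\rho\varphi_y^2+|\nabla\Psi|^2+\frac{\bar\rho}{\bar c^2}\Psi^2\Big)=0 .
\]
Hence $V=0$.
\end{proof}

\subsection{The nonlinear problem}

\begin{proof}[Proof of Proposition \ref{local}]
\emph{Step 1. Existence.}
Let $\sigma$ and $\delta=\|U-\bar U\|_\cX$ be small. In $L^\infty$ we have $Y-a=O(\delta)$, while $A-\bar A$, $\Lambda-1$ and $Y^\flat-a$ are $O(\sigma+\delta)$. The $C^\beta$ norms of $p-\bar p$ and $\nabla(\Phi-\bar\Phi)$ are $O(\delta)$. Taylor's formula therefore gives
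\[
Z=\ell(U-\bar U)+O(\sigma+\delta^{1+\beta}),\qquad \rho^\flat-\bar\rho=\frac{p-\bar p}{\bar c^2}+O(\sigma+\delta^{1+\beta})
\]
in $L^\infty$. By \eqref{TZ}, \eqref{ext} and Lemma \ref{lin}(ii), $\|T(U)-\bar U\|_\cW\le C(\sigma+\delta)$. So $(A-\bar A)\nabla(\hat p-\bar p)$ is $O((\sigma+\delta)^2)$ in $L^r$. A second application of the linear estimates gives
\begin{equation}\label{exp}
\|T(U)-\bar U-\cK(U-\bar U)\|_\cW\le C(\sigma+\delta^{1+\beta}).
\end{equation}
The fixed points of $T$ are those of the continuous compact map
\[
U\mapsto\bar U+(I-\cK)^{-1}\big(T(U)-\bar U-\cK(U-\bar U)\big).
\]
If first $\delta_*$ and then $\sigma$ are chosen small, this map preserves the ball $\|U-\bar U\|_\cX\le\delta_*$. Schauder's theorem gives a fixed point. Any fixed point in the ball satisfies $\delta\le C\sigma+\frac12\delta$. Then $\|U-\bar U\|_\cW\le C\sigma$ by \eqref{exp}.

\smallskip
\emph{Step 2. The difference of two flow maps.}
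Let $U^{(1)},U^{(2)}$ be fixed points in the ball, and write $[f]=f^{(1)}-f^{(2)}$. Put $V=[U]=(\vartheta,\varpi,\Psi)$, $\zeta=L-x$, and
\[
\|V\|_*=\|(\vartheta,\varpi)\|_{W^{1,s}}+\|(\zeta\vartheta,\zeta\varpi)\|_{H^1}+\|\Psi\|_{H^1}.
\]
We shall show that $R=(R_1,R_2,R_3)=V-\cK V$ satisfies
\begin{equation}\label{R}
\|R\|_*\le C\sigma\|V\|_* .
\end{equation}
This suffices. Indeed, $\|\cK V\|_*\le C\|V\|_\cH\le C\|R\|_\cH\le C\|R\|_*$ by Lemma \ref{inv}. So \eqref{R} gives $\|V\|_*\le C\sigma\|V\|_*$, and $V=0$ for small $\sigma$.

The two solutions have the same $S$ and $K$ as functions of $a$. Hence
\[
|[\phi]|\le|\Psi\circ X^{(1)}|+C\sigma|[Y]|,\qquad |[\Lambda]|\le C\big(|\vartheta|+|\varpi|+|[\phi]|+|\varpi(0,a)|\big).
\]
Since $[Y]=\int_0^a[\Lambda]$, the trace theorem on vertical segments gives $\|[Y]\|_{L^\infty}\le C\|V\|_*+C\sigma\|[Y]\|_{L^\infty}$. Let $d=|\vartheta|+|\varpi|+|[\phi]|+|[\Lambda]|$, and define $t$ by $\frac1t+\frac1r=\frac12$. The norms $\|\zeta\varpi\|_{L^t}$ and $\|\varpi(0,\cdot)\|_{L^t(0,1)}$ are controlled by $\|\zeta\varpi\|_{H^1}$, and similarly for $\zeta\vartheta$ and $\Psi$. Therefore
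\begin{equation}\label{d}
\|[Y]\|_{L^\infty}+\|d\|_{L^2}+\|\zeta d\|_{L^t}\le C\|V\|_* .
\end{equation}
Moreover, if $Y'$ and $Y''$ are any two of $Y^{(1)},Y^{(2)},a$, then
\begin{equation}\label{comp}
\|f(x,Y')-f(x,Y'')\|_{L^\mu}\le C\|f_y\|_{L^\mu}\|Y'-Y''\|_{L^\infty}\qquad(1\le\mu<\infty).
\end{equation}
This follows by integrating $f_y$ along the convex combinations of $Y'$ and $Y''$, whose $a$-derivatives are at least $\frac12$.

\smallskip
\emph{Step 3. The Poisson equation.}
Set $\varrho=(\rho-\bar\rho)\Lambda$. Then $\varrho^{(2)}=O(\sigma)$ and $[\varrho]=\varpi/\bar c^2+O(\sigma d)$. Let $\eta\in H^1$ vanish on $\Gamma_0\cup\Gamma_L$. Changing variables and using \eqref{d} and \eqref{comp}, we get
\[
-\int\nabla\Psi\cdot\nabla\eta=\int[\varrho]\,\eta\circ X^{(1)}+\int\varrho^{(2)}[\eta\circ X]
=\int\frac{\varpi\eta}{\bar c^2}+O\big(\sigma\|V\|_*\|\eta\|_{H^1}\big).
\]
Thus $\|R_3\|_{H^1}\le C\sigma\|V\|_*$. On the other hand, $\|\Psi-R_3\|_{H^2}\le C\|V\|_*$. Applying \eqref{comp} to $\Psi-R_3$, to $\Phi^{(2)}-\bar\Phi$, and to their gradients, we obtain
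\begin{equation}\label{field}
\|[\phi]-\Psi\|_{L^2}+\|[\bE]-\nabla\Psi\|_{L^2}\le C\sigma\|V\|_* .
\end{equation}

\emph{Step 4. The first order system.}
By \eqref{TZ}, $\nabla^\perp R_1-\bar A\nabla R_2=\bff$, where
\[
\bff=(A^{(1)}-\bar A)\nabla\varpi+[A]\nabla(p^{(2)}-\bar p)+[Z]-\ell(V).
\]
By \eqref{d} and \eqref{field}, $\|[Z]-\ell(V)\|_{L^2}\le C\sigma\|V\|_*$. Also $|A^{(1)}-\bar A|\le C\sigma$, $|[A]|\le Cd$ and $\|\nabla(p^{(2)}-\bar p)\|_{L^r}\le C\sigma$. Since $\frac12+\frac1r=\frac1s$ and $\frac1t+\frac1r=\frac12$, H\"older's inequality gives
\[
\|\bff\|_{L^s}+\|\zeta\bff\|_{L^2}\le C\sigma\|V\|_* .
\]
We have $R_1=0$ on $\Gamma_0\cup\Gamma_w$ and $R_2=[P\circ X]$ on $\Gamma_L$. From $\nabla(P\circ X)=G^T(\nabla P)\circ X$ and \eqref{comp},
\[
\|[P\circ X]\|_{W^{1,s}}\le C\|P\|_{W^{2,s}}\|[Y]\|_{L^\infty}+C\|\nabla P\|_{L^r}\|d\|_{L^2}\le C\sigma\|V\|_* .
\]
Lemma \ref{lin} with $\mu=s$ now gives $\|(R_1,R_2)\|_{W^{1,s}}\le C\sigma\|V\|_*$. The pair $(\zeta R_1,\zeta R_2)$ solves the same system with zero boundary data and right side $\zeta\bff+O(|R_1|+|R_2|)$. Lemma \ref{lin} with $\mu=2$ bounds its $H^1$ norm by $C\sigma\|V\|_*$. This proves \eqref{R}.
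\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{s6}

We construct two nondegenerate solutions of an averaged one dimensional problem. We then show by degree theory that both persist for finely layered entrance data.

\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{Step 1. A layered state.}
Let $\bar p,\bar c$ be the pressure and sound speed at $(b_0,S_0)$, and put $m=\bar u^2/\bar c^2$. Write $\av{\cdot}$ for the mean over $t\in[0,1]$, and set
\[
z(t)=\cos\pi t+\cos2\pi t,\qquad\text{so that}\qquad \av z=0,\quad\av{z^2}=1,\quad\av{z^3}=\tfrac34 .
\]
For small $\eps$, let $S^*(t)$ and $K^*(t)$ be the values of $S$ and $K$ at the state
\[
p=\bar p,\qquad \Phi=0,\qquad q=\bar u,\qquad \rho=\rho^*(t):=\frac{b_0}{1-\eps z(t)} .
\]
These functions are smooth, even and $2$-periodic, and they differ from $S_0,K_0$ by $O(\eps)$. We now regard $\rho,q,M,j$ as functions of $(p,\Phi,t)$. Since $\der_pj<0$, the equation
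\begin{equation}\label{width}
\av{\frac{j(\bar p,0,t)}{j(p,\Phi,t)}}=1
\end{equation}
defines a smooth function $p=\mathsf p(\Phi)$ near $\Phi=0$, with $\mathsf p(0)=\bar p$. Equation \eqref{width} says that the stream tubes fill the nozzle. Their mean density is
\[
f(\Phi)=\av{\frac{j(\bar p,0,t)}{q(\mathsf p(\Phi),\Phi,t)}} .
\]
We claim that for every small $\bar u$ there is $\eps\in(0,C\bar u)$ such that
\begin{equation}\label{res}
f'(0)=-\frac{\pi^2}{L^2},\qquad f''(0)>0 .
\end{equation}

Write $\Phi=\bar u^2\xi$ and $(p/\bar p)^{(\gamma-1)/\gamma}=1+(\gamma-1)mh$. Then
\[
\frac q{\bar u}=\omega:=\big(1+2\xi-2(1-\eps z)h\big)^{1/2}.
\]
Equation \eqref{width} and the definition of $f$ become
\[
\av{\omega^{-1}}=\big(1+(\gamma-1)mh\big)^{\frac1{\gamma-1}},\qquad
\frac f{b_0}=F(\xi;\eps,m):=\av{\frac1{(1-\eps z)\,\omega}} .
\]
By the implicit function theorem, $h$ and $F$ are smooth in $(\xi,\eps,m)$ near the origin. For $m=0$, expansion in $\xi$ gives $h=\xi-\frac32\eps^2\xi^2+O(\xi^3)$, and hence
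\[
F_\xi(0;\eps,0)=-\av{\frac{\eps z}{1-\eps z}},\qquad F_{\xi\xi}(0;\eps,0)=3\av{\frac{\eps^3z^3}{1-\eps z}} .
\]
For $\eps=0$ we have $h=\xi+O(m)$, and so $F=1+m\xi+O(m^2)$. Since $\av z=0$, the derivative $F_\eps$ vanishes at $\eps=0$. Therefore
\[
F(\xi;\eps,m)=F(\xi;\eps,0)+F(\xi;0,m)-1+O(m\eps^2).
\]
The last two error bounds hold in $C^2$ with respect to $\xi$. Thus, at $\xi=0$,
\[
F_\xi=m-\eps^2+O(\eps^3+m^2),\qquad F_{\xi\xi}=\tfrac94\eps^3+O(\eps^4+m^2).
\]
The first condition in \eqref{res} reads $F_\xi=-\kappa m$, where $\kappa=\pi^2\bar c^2/(b_0L^2)$. By the intermediate value theorem it has a solution $\eps>0$ with $\eps^2=(1+\kappa)m+O(m^{3/2})$. For this $\eps$ and small $m$ we have $F_{\xi\xi}>0$. This proves \eqref{res}. From now on $\bar u$ and $\eps$ are fixed, and $b=f(0)=b_0+O(\eps^2)$.

\smallskip
\emph{Step 2. Two solutions of the averaged problem.}
Let $\Phi(x;\tau)$ solve $\Phi''=f(\Phi)-b$ with $\Phi(0)=0$ and $\Phi'(0)=\tau$. Put $\Theta(\tau)=\Phi(L;\tau)$. By \eqref{res}, $\der_\tau\Phi(x;0)=\frac L\pi\sin\frac{\pi x}L$. Differentiating once more and using variation of constants, we get
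\[
\Theta(0)=\Theta'(0)=0,\qquad \Theta''(0)=f''(0)\frac{L^3}{\pi^3}\int_0^L\sin^3\frac{\pi x}L\,dx>0 .
\]
So for each small $\Phi_L>0$ there are small $\tau_-<0<\tau_+$ with $\Theta(\tau_\pm)=\Phi_L$ and $\Theta'(\tau_\pm)\ne0$. Put
\[
\Phi_\pm=\Phi(\cdot\,;\tau_\pm),\qquad U_\pm=(0,\mathsf p(\Phi_\pm),\Phi_\pm).
\]
For a positive integer $n$, take as data the constant $b$ and
\begin{equation}\label{data}
S_{en}=S^*(ny),\quad B_{en}=K^*(ny),\quad \Phi_{bd}|_{\Gamma_0}=0,\quad \Phi_{bd}|_{\Gamma_L}=\Phi_L,\quad p_{ex}=\mathsf p(\Phi_L).
\end{equation}
We fix $\Phi_L$ so small that $\sigma\le C\bar u$, and that $\frac12\bar u<q<2\bar u$ and $M<C\bar u<1$ along $U_\pm$ for all $t$.

Let $T_n$ be the map of Section \ref{s32} for the data \eqref{data}. In small uniform neighborhoods of $U_\pm$, the ellipticity constants of $A$ do not depend on $n$. For the rest of the proof we choose $r>2$ by Lemma \ref{lin}(i), and define $\cX$ and $\cW$ with this $r$. Let $\cB_\pm\subset\cX$ be small closed balls centered at $U_\pm$. By Lemma \ref{fixed}(b), $T_n$ is continuous on $\cB_\pm$, and $T_n(\cB_\pm)$ is bounded in $\cW$ uniformly in $n$.

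\smallskip
\emph{Step 3. The limit map.}
Let $\cX_\infty\subset\cX$ consist of the triples $U=(0,p(x),\Phi(x))$. For such $U\in\cB_\pm$, put
\[
\Lambda(x,t)=\frac{j(p(0),\Phi(0),t)}{j(p(x),\Phi(x),t)},\qquad \alpha(x,t)=\frac{\Lambda(1-M^2)}{\rho q^2}.
\]
Define $T_\infty(U)=(0,\hat p,\hat\Phi)$ by
\begin{equation}\label{Tinf}
\begin{gathered}
\av\alpha\hat p'=\av{\Lambda q^{-2}}\Phi',\qquad \hat\Phi''=\frac{\av{\rho\Lambda}}{\av\Lambda}-b,\\
\hat p(L)=p_{ex},\qquad \hat\Phi(0)=0,\qquad \hat\Phi(L)=\Phi_L .
\end{gathered}
\end{equation}
This is a bounded $C^1$ map into $\{0\}\times C^1\times C^2$, so it is compact on $\cX_\infty$. If $p\in C^1$, then \eqref{thermo} gives
\begin{equation}\label{avL}
\der_x\av\Lambda=\av\alpha\,(p-\hat p)' .
\end{equation}
At $U_\pm$ we have $\av\Lambda=1$ by \eqref{width}. Hence $T_\infty(U_\pm)=U_\pm$.

We check that $I-T_\infty'(U_\pm)$ is injective. An element $(0,\varpi,\Psi)$ of its kernel has $\varpi\in C^1$ and $\Psi(0)=\Psi(L)=\varpi(L)=0$. By \eqref{avL}, the corresponding variation of $\av\Lambda$ is independent of $x$. It is zero, because $\Lambda(0,t)=1$ for every $U$. At $x=L$ this variation equals $\av{\Lambda\,\der_p\ln j(\bar p,0,t)}\varpi(0)$, so $\varpi(0)=0$. Its vanishing at the other points then means that $\varpi=\mathsf p'(\Phi_\pm)\Psi$. Consequently $\Psi''=f'(\Phi_\pm)\Psi$. Since $\Theta'(\tau_\pm)\ne0$, we get $\Psi=0$ and $\varpi=0$.

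A nondegenerate fixed point of a compact $C^1$ map is isolated and has Leray--Schauder index $\pm1$ \cite[\S8]{De}. We shrink $\cB_\pm$ so that $U_\pm$ is the only fixed point of $T_\infty$ in $\cB_\pm\cap\cX_\infty$. We also require that elements of $\cB_+$ and $\cB_-$ have different third components.

\smallskip
\emph{Step 4. Convergence to the limit map.}
Let $\cX_n\subset\cX$ be the closed subspace of triples that extend to $[0,L]\times\R$ so that $\theta$ is odd, and $p,\Phi$ are even, about each horizontal line of height $l/n$, $l\in\mathbb Z$. It contains $\cX_\infty$. Any limit in $\cX$ of elements $U_n\in\cX_n$, with $n\to\infty$, lies in $\cX_\infty$.

For $U\in\cX_n\cap\cB_\pm$, the following are odd about these lines: $Y-a$, $Y^\flat-a$, the off-diagonal entry of $A$, and the second component of $q^{-2}\Lambda G^{-1}\bE$. The remaining coefficients in \eqref{T} are even. We may therefore solve \eqref{T} in $(0,L)\times(0,\frac1n)$ and reflect. By uniqueness, $T_n(U)\in\cX_n$.

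We claim that, along any sequence $n\to\infty$,
\begin{equation}\label{conv}
U_n\in\cX_n\cap\cB_\pm,\quad U_n\to U\text{ in }\cX\qquad\Longrightarrow\qquad T_n(U_n)\to T_\infty(U)\text{ in }\cX .
\end{equation}
By compactness we may assume that $T_n(U_n)=(\hat\theta_n,\hat p_n,\hat\Phi_n)$ converges to some $(0,\hat p(x),\hat\Phi(x))$. The first scalar equation of \eqref{T} gives
\[
\der_a\hat\theta_n=\alpha(x,na)\,\der_x\hat p_n-(\Lambda q^{-2})(x,na)\,\Phi'(x)+o(1)\quad\text{in }L^2,
\]
where the coefficients are those of $U$. Test with a smooth function $\eta(x)$. The left side integrates to zero, and
\[
\int\eta(x)\,\alpha(x,na)\,\der_x\hat p_n\longrightarrow\int_0^L\eta\av\alpha\hat p'\,dx .
\]
To justify this limit, first replace $\eta\alpha$ by a smooth function of $(x,t)$ that is even and $2$-periodic in $t$ and has compact support in $0<x<L$. For such a function, integrate by parts in $x$ and use the uniform convergence of $\hat p_n$. The general case follows by approximation in $L^2$, since $\der_x\hat p_n$ is bounded in $L^2$. We obtain the first equation of \eqref{Tinf}. The second follows by integrating $\Delta\hat\Phi_n=\rho_n^\flat-b$ in $y$, because
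\[
\int_0^1\rho_n^\flat\,dy=\frac{\int_0^1\rho_n\Lambda_n\,da}{\int_0^1\Lambda_n\,da}\longrightarrow\frac{\av{\rho\Lambda}}{\av\Lambda}.
\]
The boundary conditions pass to the limit, and \eqref{conv} is proved.

\smallskip
\emph{Step 5. Conclusion.}
Let $\Pi(\theta,p,\Phi)=(0,\int_0^1p\,da,\int_0^1\Phi\,dy)$. This projection onto $\cX_\infty$ maps $\cB_\pm$ into itself. For large $n$, the compact homotopy
\[
\lambda T_n+(1-\lambda)T_\infty\Pi,\qquad 0\le\lambda\le1,
\]
has no fixed point on $\cX_n\cap\der\cB_\pm$. Otherwise such fixed points would be bounded in $\cW$. By \eqref{conv}, a subsequence would converge to a fixed point of $T_\infty$ on $\der\cB_\pm$, contrary to Step 3. The homotopy and reduction properties of the Leray--Schauder degree \cite[\S8]{De}, applied on the interiors of the balls, give
\[
\deg(I-T_n,\cB_\pm\cap\cX_n,0)=\deg(I-T_\infty\Pi,\cB_\pm\cap\cX_n,0)=\deg(I-T_\infty,\cB_\pm\cap\cX_\infty,0)\ne0 .
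\]
So for large $n$ the map $T_n$ has a fixed point in each of $\cB_+$ and $\cB_-$. By Lemma \ref{fixed}(a), these give two admissible solutions with the same data \eqref{data} and different potentials. Both have $u>0$ and $M\le C\bar u$.

It remains to prove smoothness. Reflect the solutions across the walls. Then $p$ solves $\Div(\sA\nabla p-q^{-2}\nabla\Phi)=0$ in a strip, with zero flux on $x=0$ and a constant value on $x=L$. The functions $S$ and $K$ are smooth functions of the label $a=\psi(0,\cdot)^{-1}\circ\psi$. Suppose that $\theta,p,a,\nabla\Phi\in C^{l,\beta}$ up to the boundary, as is the case for $l=0$. Then $\rho,\bu,\sA\in C^{l,\beta}$, and hence $\psi,a\in C^{l+1,\beta}$. The Schauder estimates and \eqref{E} give $\theta,p,\nabla\Phi\in C^{l+1,\beta}$. By induction, both solutions belong to $C^\infty(\ol\N)$.
\end{proof}

\end{document}
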